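\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On thin classical distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the thin distance-regular graphs with classical parameters $(d,b,\alpha,\beta)$ such that $b\ge2$ and $d\ge9$. Such a graph is bipartite, a dual polar graph, a Grassmann graph, or a halved graph of a bipartite classical graph. The proof uses only the modules of endpoint $1$, so $1$-thinness and thinness are equivalent in this range. For every $d\ge3$, we show that the local graphs of a $1$-thin classical graph with $b\ge 2$ are co-edge-regular. We also show that they have at most four distinct eigenvalues, unless the graph is a Grassmann graph.
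\end{abstract}

\maketitle

\section{Introduction}

The classification of the $Q$-polynomial distance-regular graphs of large diameter is a central problem in algebraic combinatorics~\cite{BI,DKT}. Terwilliger~\cite{Ter} introduced the subconstituent algebra as a tool for it, and he singled out the \emph{thin} graphs, whose irreducible modules have the simplest possible shape. A graph is \emph{$1$-thin} if this is only required of the modules of endpoint $1$; for classical graphs this is a condition on the spectra of the local graphs. We give the definitions in Section~\ref{sec:local}.

The graphs with classical parameters $(d,b,\alpha,\beta)$, $d\ge 3$ and $b=1$ are all known~\cite[Theorem~6.1.1]{BCN}. For $b\ge2$, the dual polar graphs and the Grassmann graphs are thin, while the bilinear forms graphs are not. Several steps towards a classification of the thin ones have been made.

Terwilliger~\cite[Theorem~77]{Suzuki} proved that their local graphs are \emph{co-edge-regular} if $d\ge5$, i.e., any two nonadjacent vertices have the same number of common neighbours. Tan et al.~\cite{TKCP} bounded their intersection number $c_2$. Gavrilyuk and Koolen~\cite{GKGr} characterized the Grassmann graphs $J_q(2d,d)$, whose parameters force $1$-thinness, for $d\ge9$ (and for somewhat smaller $d$ if $q>2$). Liang et al.~\cite{LTK} characterized $J_q(n,d)$, $n>2d$, among thin graphs when $d$ is large. Recently, Gavrilyuk and Vidali~\cite{GV} ruled out the parameters $(d,2,1,2^d-2)$ for $d\ge9$. They observed that such a graph would be $1$-thin, and suggested extending Terwilliger's theorem to $1$-thin graphs.

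We obtain the classification with no assumption on $\alpha$ and $\beta$.

\begin{theorem}\label{thm:main}
Let $\G$ be a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$, where $b\ge2$ and $d\ge9$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\G$ is $1$-thin.
\item $\G$ is thin.
\item $\G$ is bipartite, a dual polar graph, a Grassmann graph, or a halved graph of a bipartite distance-regular graph with classical parameters $(n,q,0,1)$, where $b=q^2$.
\end{enumerate}
\end{theorem}

The bipartite graphs in (c) have the parameters of $D_n(q)$. They include the Hemmeter graphs and the graphs recently found by Qiao et al.~\cite{QXGK}. All of them are thin, so thinness cannot narrow (c) further.

The first half of the proof works for all diameters $d\geq 3$. It gives the extension suggested in~\cite{GV}.

\begin{theorem}\label{thm:all}
Let $\G$ be a $1$-thin distance-regular graph with classical parameters $(d,b,\alpha,\beta)$, where $b\ge2$ and $d\ge3$. Then there is an integer $\mu$ such that in every local graph any two nonadjacent vertices have exactly $\mu$ common neighbours. If $\alpha>0$, then one of the following holds.
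\begin{enumerate}[\rm(i)]
\item $\G$ is a Grassmann graph $J_b(n,d)$ with $n>2d$.
\item The local graphs have at most four distinct eigenvalues, and $\mu\ell=\alpha(a_1+b+1)$ for $\ell=\beta$ or for $\ell=\alpha(b^d-1)/(b-1)$.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:small} deduces the results of~\cite{LTK} and the final theorem of~\cite{GV} for all $d\ge3$. We do not classify case (ii) for $3\le d\le8$. Some bound on $d$ is needed in Theorem~\ref{thm:main}, since the exceptional graphs $E_{7,7}(q)$ of diameter $3$ are $1$-thin.

In Section~\ref{sec:coedge} we compare the modules at the two ends of an edge, an idea which, as far as we know, goes back to Terwilliger's notes~\cite{Suzuki}. Section~\ref{sec:large} completes the proof of Theorem~\ref{thm:all}. In Section~\ref{sec:lines} we construct large cliques in case (ii), in the spirit of~\cite{Metsch,GKGr}. The linear dependencies among these cliques determine the parameters in Section~\ref{sec:par}, and Section~\ref{sec:halved} recovers the bipartite graph.

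\section{Local graphs in $1$-thin classical graphs}\label{sec:local}

We follow the notation of~\cite{BCN} and write $\partial$ for the distance. Throughout, $\G$ has classical parameters $(d,b,\alpha,\beta)$ with $d\ge3$ and $b\ge2$. Thus, with $[i]=(b^i-1)/(b-1)$,
\[
b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]).
\]
Since $c_2$ is an integer and $c_3>0$, the number $\alpha(b+1)$ is a nonnegative integer. Since $c_d\le k$, we have $\beta\ge1+\alpha[d-1]$. Put
\[
R=\alpha b[d-1],\qquad S=\beta-\alpha .
\]
Then $a_1=R+S+\alpha-1$, $b_1=b[d-1]S$, $b_2=b^2[d-2](S-\alpha b)$ and $a_2=(b+1)(a_1-\alpha(b+1))$.

We identify a set of vertices with its characteristic vector, and write $\hat x$ for the vector of $\{x\}$. Let $F$ be the matrix with entries
\[
F_{xy}=\frac{b^{2-\partial(x,y)}}{b-1}.
\]
By~\cite[Corollary~8.4.2]{BCN}, $F$ is the sum of a multiple of $J$ and a positive multiple of the primitive idempotent for $\theta_1=b_1/b-1$. Its row sums are positive, so $F$ is positive semidefinite. If $u\perp\one$, then $Fu$ lies in the $\theta_1$-eigenspace of $\G$.

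Fix a vertex $x$. Let $A$ be the adjacency matrix of the local graph $\G(x)$, and put $G=A+(b+1)I$. Let $P$ be the orthogonal projection onto $\ker(A+I)$. For $z\in\G_i(x)$ put
\[
C_z=\G(x)\cap\G_{i-1}(z),\qquad B_z=\G(x)\cap\G_{i+1}(z),
\]
and for $z\in\G_2(x)$ put $g_z=\one+bC_z-B_z$. Taking the Schur complement of $F_{xx}$ shows that
\begin{equation}\label{eq:psd}
\begin{pmatrix}G&g_z\\ g_z^\top&[4]\end{pmatrix}\quad\text{is positive semidefinite.}
\end{equation}
If $v\perp\one$ is supported on $\G(x)$, then $Fv$ vanishes at $x$, agrees with $Gv$ on $\G(x)$, and equals $v\cdot g_z/b$ at $z\in\G_2(x)$.

An eigenvalue of $A$ is \emph{non-principal} if it has an eigenvector orthogonal to $\one$. By~\cite[Theorem~4.4.3]{BCN}, every non-principal eigenvalue is at most $S-1$.

Let $A_i$ be the distance matrices of $\G$, and let $E_i^*$ be the diagonal projection onto $\G_i(x)$. These matrices generate the Terwilliger algebra $\T=\T(x)$. An irreducible $\T$-module $W$ is \emph{thin} if $\dim E_i^*W\le1$ for all $i$. Its \emph{endpoint} is the least $i$ with $E_i^*W\ne0$. The graph is \emph{thin} if, for every $x$, all irreducible modules are thin, and \emph{$1$-thin} if all those of endpoint $1$ are thin.

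\begin{theorem}[{\cite{Suzuki}, \cite[\S4]{GK15}}]\label{thm:terw}
The irreducible modules of endpoint $1$ are the spaces $\T v$, where $v\perp\one$ is an eigenvector of $A$. The module $\T v$ is thin if and only if the eigenvalue of $v$ is $R-1$, $S-1$, $-1$ or $-b-1$. \qed
\end{theorem}

\emph{From now on, $\G$ is $1$-thin.} For $v$ as in Theorem~\ref{thm:terw}, the functions $z\mapsto v\cdot C_z$ and $z\mapsto v\cdot B_z$ on $\G_i(x)$ are $E_i^*A_{i-1}v$ and $E_i^*A_{i+1}v$. They are therefore linearly dependent.

Counting common neighbours gives
\begin{equation}\label{eq:count}
\sum_{z\in\G_2(x)}C_zC_z^\top=(c_2-1)J+\gamma(A),\qquad
\sum_{z\in\G_2(x)}C_zB_z^\top=b_2(J-I-A),
\end{equation}
where $\gamma(\eta)=b_1+(\eta+1)(a_1-c_2+1-\eta)$. We have
\[
\gamma(-1)=b_1,\qquad \gamma(-b-1)=b_2,\qquad \gamma(S-1)=(\alpha+1)b^2[d-2]S,
\]
and $\gamma(R-1)=(\alpha+1)b[d-1](S-\alpha b)$ if $\alpha>0$. None of these values is zero.

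\begin{lemma}\label{lem:thin}
Let $z\in\G_2(x)$. Then
\begin{equation}\label{eq:thin}
Pg_z=bPC_z,\qquad (\alpha+1)g_z=GC_z+\alpha b\,PC_z .
\end{equation}
Hence, if $y\in\G(x)$ and $f$ is the number of common neighbours of $x,y,z$, then
\begin{equation}\label{eq:entry}
\alpha b\,(PC_z)(y)=\begin{cases}\alpha(b+1)-f&\text{if }\partial(y,z)=1,\\ \alpha+1-f&\text{if }\partial(y,z)=2,\\ 0&\text{if }\partial(y,z)=3.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $v\perp\one$ be an $\eta$-eigenvector of $A$. By linear dependence and \eqref{eq:count},
\[
v\cdot B_z=-\frac{(\eta+1)b_2}{\gamma(\eta)}\,v\cdot C_z .
\]
The coefficient is $0$ if $\eta=-1$, and it is $-(\eta+1-\alpha b)/(\alpha+1)$ in the other cases. So $v\cdot g_z=b\,v\cdot C_z$ if $\eta=-1$, and $(\alpha+1)v\cdot g_z=(\eta+b+1)v\cdot C_z$ otherwise. Finally, $\one\cdot g_z=a_2+(b+1)c_2=(b+1)(a_1+b+1)$. This proves \eqref{eq:thin}, and \eqref{eq:entry} lists the entries of its second equation.
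\end{proof}

If $\alpha=0$, then \eqref{eq:entry} shows that the local graphs are disjoint unions of cliques. Thus Theorem~\ref{thm:all} holds with $\mu=0$.

\emph{Until the proof of Theorem~\ref{thm:main}, we assume $\alpha>0$.} Then $a_1>S-1$, so the local graphs are connected. Call a non-principal eigenvalue \emph{large} if it exceeds $-1$, i.e., if it is $R-1$ or $S-1$. Since $\operatorname{tr}A=0$ and $a_1<k-1$, a large eigenvalue exists.

We will need the inequality
\begin{equation}\label{eq:S}
([d-1]-2)S>b .
\end{equation}
It follows from $S\ge1+\alpha b$ and $\alpha\ge1/(b+1)$, unless $d=3$, $b=2$, $\alpha=1/3$ and $S\le2$. In that case the integrality of $a_1$ gives $S=5/3$. Then $S-1$ is not an algebraic integer and $R>S$, so there is no large eigenvalue, a contradiction.

\section{Co-edge-regularity}\label{sec:coedge}

\begin{proposition}\label{prop:coedge}
There is a constant $\pi\in[0,1)$ such that the following hold for every vertex $x$.
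\begin{enumerate}[\rm(1)]
\item $P$ has constant diagonal $\pi$ and vanishes at pairs of nonadjacent vertices.
\item Nonadjacent vertices of $\G(x)$ have exactly $\mu=\alpha(b+1-b\pi)$ common neighbours in $\G(x)$.
\item $\|PC_z\|^2=c_2\pi$ for $z\in\G_2(x)$, and $\alpha\pi\le b-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\sim y$, and use primes for the objects defined with base vertex $y$. Put
\[
\Lambda=\G(x)\cap\G(y),\qquad X=\G_2(x)\cap\G(y),\qquad Y=\G(x)\cap\G_2(y),
\]
and let $v=P\hat y$ and $v'=P'\hat x$.

By \eqref{eq:count}, the average of $v\cdot C_z$ over $z\in X$ is $v(y)$. By \eqref{eq:entry}, this average is determined by the number of edges between $X$ and $\Lambda$. Each vertex of $\Lambda$ has equally many neighbours in $X$ and in $Y$. Hence $v(y)=v'(x)$. Call this number $\pi$; note that $\pi=\|v\|^2=\|v'\|^2<1$.

Define $\epsilon(z)=v\cdot C_z-\pi$ for $z\in X$, and $\epsilon(z)=v'\cdot C'_z-\pi$ for $z\in Y$. Then $\epsilon$ has sum zero on each of these sets. Put
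\[
u=v-v'+\pi(\hat x-\hat y),\qquad U=Fu,\qquad \nu=u\cdot U\ge0 .
\]
The vector $Fv$ equals $0$ at $x$, $bv$ on $\G(x)$, and $v\cdot C_z$ at $z\in\G_2(x)$; similarly for $Fv'$. Therefore $U(x)=U(y)=0$ and
\[
U=b(v-v')\ \text{ on }\Lambda,\qquad U=\epsilon-bv'\ \text{ on }X,\qquad U=bv-\epsilon\ \text{ on }Y .
\]
Moreover, $U$ vanishes on $\G_2(x)\cap\G_2(y)$, because the middle case of \eqref{eq:entry} is symmetric in $x$ and $y$.

We compute the norm of $U$ near the edge. Since $A_1U=\theta_1U$ and $Av=-v$,
\[
\sum_{z\in\G_2(x)}(v\cdot C_z)\,U(z)=(\theta_1+1)\,v\cdot U=[d-1]S\;v\cdot U .
\]
By \eqref{eq:entry}, only the vertices of $X$ contribute to the left side. Also $\sum_XU=0$, because $v'\perp\one$ and $((A'+I)v')(x)=0$ give $\sum_Xv'=0$. Thus $\sum_X\epsilon U=[d-1]S\,v\cdot U$. Symmetrically, $\sum_Y\epsilon U=[d-1]S\,v'\cdot U$. It follows that
\begin{equation}\label{eq:norm}
\sum_{\Lambda\cup X\cup Y}U^2=\sum_X\epsilon U-\sum_Y\epsilon U+b\,(v-v')\cdot U=([d-1]S+b)\,\nu .
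\end{equation}

On the other hand, let $w$ be the restriction of $U$ to $\G(x)$. Then $w\perp\one$, since $U(x)=0$. So $w\cdot Fw=w\cdot Gw\le(S+b)\|w\|^2$. The Cauchy--Schwarz inequality for $F$, applied to $\|w\|^2=w\cdot Fu$, gives $\|w\|^2\le(S+b)\nu$. The same holds at $y$, so \eqref{eq:norm} is at most $2(S+b)\nu$. By \eqref{eq:S} we get $\nu=0$, and hence $U=0$.

We now show that $\epsilon=0$ on $Y$. This is clear if $\pi=0$, so let $\pi>0$. On $\G_2(x)\cap\G_3(y)$ we have $Fv=0$, so $U=0$ gives $Fv'=\pi/b$ there. A vertex of $Y$ has $b_2$ neighbours in $\G_3(y)$, all of them in $\G_2(x)$. Hence the vector $E_2'^*A_1E_3'^*Fv'$ is a nonzero constant on $Y$. It lies in the space $E_2'^*\T'v'$, which has dimension one and also contains the function $z\mapsto v'\cdot C'_z$. So $\epsilon$ is constant on $Y$, and therefore zero.

Now $U=0$ gives $v=0$ on $Y$. By \eqref{eq:entry}, every $z\in Y$ has $\alpha(b+1-b\pi)$ common neighbours with $x$ and $y$. In particular, the edges $xy$ and $xz$ have the same value of $\pi$. The complement of $\G(x)$ is connected, since otherwise $a_1-k<-b-1$ would be an eigenvalue of $A$. So $\pi$ is the same for all edges of $\G$. This proves (1) and (2).

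For (3), note that $PC_z$ equals $\pi$ on $C_z$, which gives the first claim. By \eqref{eq:thin}, $g_z=G\xi$ with $\xi=(C_z+\alpha PC_z)/(\alpha+1)$. Hence \eqref{eq:psd} yields
\[
[4]\ge g_z\cdot\xi=(b+1)(b+1+\alpha b\pi),
\]
that is, $\alpha\pi\le b-1$.
\end{proof}

\section{The large eigenvalues}\label{sec:large}

We recognize Grassmann graphs as in~\cite{GKGr}.

\begin{lemma}\label{lem:grass}
If $\alpha=b$ and every local graph is the $b$-clique extension of a grid, then $\G$ is a Grassmann graph.
\end{lemma}

\begin{proof}
We use the theorem of Numata, Cohen and Cooperstein~\cite[Theorem~9.3.8]{BCN}. It concerns connected graphs whose $\mu$-graphs are nondegenerate grids and in which the common neighbours of any $3$-coclique form a coclique. Such a graph is complete, a Grassmann graph, or a Johnson graph or a quotient of one; in the last two cases the $\mu$-graphs are quadrangles.

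The condition on cocliques holds, as the local graphs contain no claws. By the local structure, a vertex at distance $1$ from a maximal clique has $b+1$ neighbours in it. So for $z\in\G_2(x)$, each row or column of $\G(x)$ meets $C_z$ in $0$ or $b+1$ vertices. The graph $C_z$ has $(b+1)^2$ vertices and valency $2b$. It is therefore the $(b+1)\times(b+1)$-grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The first claim is Proposition~\ref{prop:coedge}(2). The multiplicity of $-1$ in $A$ is $k\pi$, and the other multiplicities follow from the traces of $I,A,A^2$. So all local graphs are cospectral.

Let $\theta$ be a large eigenvalue, and let $E$ be the projection onto its eigenspace. Then $E$ is a linear combination of $I,A,A^2,J,P$. By Proposition~\ref{prop:coedge}, it has a constant diagonal $e_0>0$ and a constant entry $e_2$ at nonadjacent pairs. From $AE=\theta E$ and $E\one=0$ we get $(\theta+1)e_0+b_1e_2=0$. Hence
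\[
\Sigma_\theta=\frac{E-e_2J}{e_0-e_2}
\]
is positive semidefinite, has unit diagonal, and vanishes at nonadjacent pairs. Its row sums are $(\theta+1)k/(b_1+\theta+1)=\theta+1+\alpha$.

Suppose first that there are two large eigenvalues. Then $R<S$. Write $\Sigma=\Sigma_{R-1}$ and $\Sigma'=\Sigma_{S-1}$. Their row sums are $\alpha[d]$ and $\beta$, and $\Sigma\Sigma'=\alpha J$. For $y\in\G(x)$, let $y^\perp$ consist of $y$ and its neighbours in $\G(x)$. Then
\[
\sum_{w\in y^\perp}(1-\Sigma_{yw})(1-\Sigma'_{yw})=a_1+1-\alpha[d]-\beta+\alpha=0 .
\]
All terms are nonnegative, so all of them vanish.

Both matrices are Gram matrices of unit vectors. So $\Sigma_{yw}=1$ and $\Sigma'_{yw}=1$ define equivalence relations whose classes are cliques, and $y^\perp$ is the union of the two classes $K,K'$ of $y$. Neither class contains the other, since $\G(x)$ is connected, regular and not complete. Take $w\in K'\setminus K$ and $y'\in K\setminus K'$. They are nonadjacent, so $\Sigma_{yw}=\Sigma_{y'w}=0$. Thus $\Sigma$, and likewise $\Sigma'$, is a $(0,1)$-matrix.

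Now $\Sigma\Sigma'=\alpha J$ shows that $\G(x)$ is the $\alpha$-clique extension of a nondegenerate grid. This graph has the eigenvalue $-\alpha-1$, so $\alpha=b$. Lemma~\ref{lem:grass} gives (i).

Suppose next that $\theta$ is the only large eigenvalue. Then $Q=G-bP$ is a linear combination of $E$ and $J$ which vanishes at nonadjacent pairs. So $Q=t\Sigma_\theta$ with $t=b+1-b\pi=\mu/\alpha$. Comparing row sums gives $a_1+b+1=t(\theta+1+\alpha)$, which is (ii).
\end{proof}

In case (ii) we keep the notation $\theta,Q,t$, and put
\[
\Theta=\theta+1,\qquad \ell=\Theta+\alpha,\qquad \ell'=a_1-\theta .
\]
Then $\{\ell,\ell'\}=\{\beta,\alpha[d]\}$, and
\begin{equation}\label{eq:par}
\begin{gathered}
1<t\le b+1,\qquad \mu=\alpha t,\qquad \alpha k=\ell\ell',\\
a_1+b+1=t\ell,\qquad \ell'=(t-1)\ell+\alpha-b .
\end{gathered}
\end{equation}
The matrix $Q$ acts as $t\ell$ on $\one$, as $\Theta+b$ on the $\theta$-eigenspace, and as zero on the other eigenspaces of $A$. In particular,
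\begin{equation}\label{eq:Q}
(A-\theta I)Q=\mu J,\qquad (A-\theta I)G=\mu J-b\Theta P .
\end{equation}

\begin{corollary}\label{cor:small}
Let $d\ge3$.
\begin{enumerate}[\rm(1)]
\item A $1$-thin graph with the intersection array of $J_b(n,d)$, $n>2d$, is $J_b(n,d)$.
\item No graph with classical parameters $(d,2,1,\beta)$ is $1$-thin.
\end{enumerate}
\end{corollary}

\begin{proof}
We exclude case (ii). In (1), we have $t=1+[n-d]/[d]$ or $t=1+[d]/[n-d]$. As $bt$ is an integer, so is $t$. Then $d$ divides $n-d$, and $t>b+1$, a contradiction.

In (2), we have $t\in\{2,3\}$. The trace of $Q$ shows that $\theta$ has multiplicity $t\ell(\ell'-1)/(\ell+1)$. So $\ell+1$ divides $t(t+1)$, and hence $12$. But \eqref{eq:par} gives $\ell+1\in\{2^d,2^d+1,2^{d-1}+1\}$, a contradiction.
\end{proof}

\begin{remark}
By the local spectrum found in~\cite{GV}, a graph with classical parameters $(d,2,1,2^d-2)$ is $1$-thin. So no such graph exists for $d\ge3$. An unpublished AI-generated proof of this fact, also based on $1$-thinness, is reported in~\cite{GV}.
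\end{remark}

\section{Lines}\label{sec:lines}

\emph{In Sections~\ref{sec:lines} and~\ref{sec:par} we assume that $d\ge9$ and that $\theta$ is the only large eigenvalue.} Put $H=[d-1]-1$ and $\Omega=b^2+b+1$. Then
\begin{equation}\label{eq:H}
\Theta\ge\alpha H,\qquad H\ge b[7]\ge3b^2(b^2-1)\Omega\ge14b(b+1)^2 .
\end{equation}

\begin{lemma}\label{lem:int}
Either $\alpha$ is an integer or $\alpha+1\ge3\Omega$. In particular, $\alpha\ge1$.
\end{lemma}

\begin{proof}
Let $x\sim y$. By \eqref{eq:count}, the sum of $(PC_z)(y)^2$ over $z\in\G_2(x)$ is $b_1\pi$. Suppose that $\alpha$ is not an integer. By \eqref{eq:entry}, each of the $b_1a_2/c_2$ vertices of $\G_2(x)\cap\G_2(y)$ then contributes at least $(\alpha b(b+1))^{-2}$. Since $a_1\ge\alpha(b+1)[d-1]$ and $\alpha\pi\le b-1$, we obtain
\[
\frac{\alpha(b+1)H}{\alpha+1}\le\frac{a_2}{c_2}\le\alpha b^2(b+1)^2(b-1).
\]
So $H\le(\alpha+1)b^2(b^2-1)$, and \eqref{eq:H} gives the claim.
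\end{proof}

Fix an edge $xy$ and let $\Lambda=\G(x)\cap\G(y)$. For $w\in\Lambda$, let $\lambda(w)$ be the valency of $w$ in $\Lambda$, and put $\delta(w)=-bP_{yw}$. The $(y,w)$-entry of the second equation in \eqref{eq:Q} gives
\begin{equation}\label{eq:lambda}
\lambda(w)=\Theta(1+\delta(w))+\mu-b-2 .
\end{equation}
Thus $w$ is nonadjacent to exactly $\Theta(t-1-\delta(w))$ other vertices of $\Lambda$. From $P^2=P$ and $(A+I)P=0$ we get
\begin{equation}\label{eq:delta}
\sum_{w\in\Lambda}\delta(w)^2=b^2\pi(1-\pi)\le\frac{b^2}{4},\qquad
\sum_{w'\in\Lambda\cap\G(w)}\delta(w')=b\pi-\delta(w).
\end{equation}

A \emph{line} is a maximal clique of $\G$ with at least $0.6\,\Theta+1$ vertices. For a line $L$ through the base vertex $x$, we write $L^\circ=L\setminus\{x\}$.

\begin{lemma}\label{lem:exist}
If $|\delta(w)|\le1/4$, then $\{x,y,w\}$ lies in a line. Consequently, at most $4b^2$ vertices of $\Lambda$ lie in no line through $x$ and $y$.
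\end{lemma}

\begin{proof}
Write $\delta=\delta(w)$ and $\lambda=\lambda(w)$, and let $V=\Lambda\cap\G(w)$. For $w'\in V$, let $\bar\lambda(w')$ be the number of other vertices of $V$ not adjacent to $w'$. Nonadjacent vertices of $V$ have at most $\mu-2$ common neighbours in $V$. So their values of $\bar\lambda$ add up to at least $\sigma:=\lambda-\mu+2=\Theta(1+\delta)-b$. Hence the vertices with $\bar\lambda<\sigma/2$ form a clique, whose size is at least $\lambda-(2/\sigma)\sum_V\bar\lambda$.

Each vertex of $\Lambda$ nonadjacent to $w$ has at most $\mu-1$ neighbours in $V$. By \eqref{eq:lambda} and \eqref{eq:delta},
\begin{align*}
\sum_V\bar\lambda&\le\sum_{w'\in V}(\lambda-\lambda(w'))+(\mu-1)\Theta(t-1-\delta)\\
&\le\Theta\bigl(\lambda\max(\delta,0)+\mu(b+1)\bigr).
\end{align*}
By \eqref{eq:H} and $\alpha\ge1$, we have $\mu(b+1)\le\Theta/28$, and both $\mu$ and $b+1$ are at most $\Theta/84$. So $\lambda/\Theta$ and $\sigma/\Theta$ are within $1/84$ of $1+\delta$.

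It follows that the clique has size at least $(0.738-0.097)\Theta$ if $\delta\le0$, and at least $(0.915-1.05\,\delta)\Theta$ if $\delta\ge0$. Both exceed $0.6\,\Theta$. The last claim follows from \eqref{eq:delta}.
\end{proof}

\begin{lemma}\label{lem:perfect}
The parameter $\alpha$ is an integer with $\alpha\le b(b+1)$. Every line $L$ has $\ell+1$ vertices, and every vertex at distance $1$ from $L$ has exactly $\alpha+1$ neighbours in $L$. Thus $(A-\theta I)L^\circ=\alpha\one$ for $x\in L$.
\end{lemma}

\begin{proof}
Let $|L|=m+1$ and $x\in L$. We begin with a standard bound, cf.~\cite[\S3]{LK}. Suppose that $y\in\G(x)\setminus L$ has $\phi$ neighbours in $L^\circ$. Then $\phi\le\mu$ by the maximality of $L$. The submatrix of $G$ on $L^\circ\cup\{y\}$ is positive semidefinite, which gives
\[
\phi-\frac{\phi^2}{m+b}\le b(b+1)=\Omega-1.
\]
Since $\mu/m<1/\Omega$, we get $\phi\le b(b+1)$. So a vertex outside $L$ has at most $\Omega$ neighbours in $L$.

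Now let $z\notin L$ have $\psi\ge1$ neighbours in $L$, and choose $x\in L$ nonadjacent to $z$. Consider the vertices $y\in L^\circ\setminus C_z$ with no neighbour in $C_z\setminus L$. Using $c_2\le2\alpha(b+1)$ and \eqref{eq:H}, their number is at least
\[
m-c_2b(b+1)\ge\Bigl(0.6-\frac17\Bigr)\alpha H\ge\frac43\alpha b^2(b^2-1)\Omega .
\]
At each of them, $\alpha b\,PC_z$ equals $\alpha+1-\psi$ by \eqref{eq:entry}. By Proposition~\ref{prop:coedge}(3),
\[
\|\alpha b\,PC_z\|^2\le\alpha(\alpha+1)b^2(b^2-1).
\]
Hence
\begin{equation}\label{eq:psi}
(\alpha+1-\psi)^2\le\frac{3(\alpha+1)}{4\Omega}.
\end{equation}
If $h:=\alpha+1-\Omega$ were at least $1$, we would get $h^2\le\frac34(1+h/7)<h$, which is impossible. So $\alpha<\Omega$, and $\alpha$ is an integer by Lemma~\ref{lem:int}. Now \eqref{eq:psi} forces $\psi=\alpha+1$.

Thus $AL^\circ=(m-1-\alpha)L^\circ+\alpha\one$. So $m-1-\alpha$ is a large eigenvalue, and $m=\ell$.
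\end{proof}

Let $N$ be the incidence matrix with rows indexed by the lines through $x$ and columns indexed by $\G(x)$.

\begin{proposition}\label{prop:N}
We have $Q=N^\top N$. In particular, $t\geq 2$ is an integer, every edge lies in exactly $t$ lines, and $bP$ is an integer matrix.
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_s$ be the lines through an edge $xy$; there is at least one by Lemma~\ref{lem:exist}. Two of the sets $L_i^\circ$ share at most $\alpha$ vertices, by Lemma~\ref{lem:perfect}. If $s\ge b+2$, they would cover at least $(b+2)\ell-\binom{b+2}{2}\alpha>a_1+1$ vertices of $y^\perp$. So $s\le b+1$. Put
\[
D_0=G\hat y-\sum_iL_i^\circ,\qquad D=Q\hat y-\sum_iL_i^\circ=D_0-bP\hat y .
\]
By Lemma~\ref{lem:exist}, $\|D_0\|_1\le b+4b^2+\binom{b+1}{2}(\alpha-1)$. With $\alpha\le b(b+1)$ and \eqref{eq:H}, this gives
\[
c_2\|D_0\|_1\le\alpha b^2(b+1)(b^2+2b+10)<\alpha H\le\Theta .
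\]
The entries of $D_0$ add up to $(t-s)\ell$, so $|t-s|<1/c_2<1/\alpha$. As $\alpha(t-s)=\mu-\alpha s$ is an integer, $t=s$.

By \eqref{eq:Q} and Lemma~\ref{lem:perfect}, $AD=\theta D$. Hence $\Theta D=(A+I)D_0$, and all entries of $D$ are less than $1/c_2$ in absolute value. So $|D\cdot C_z|<1$ for $z\in\G_2(x)$.

On the other hand, \eqref{eq:thin} gives
\[
QC_z=\frac{\alpha+1}{\alpha}\,(\alpha g_z-\alpha b\,PC_z),
\]
and the vector in parentheses is integral by \eqref{eq:entry}. Also $L_i^\circ\cdot C_z\in\{0,\alpha+1\}$. Thus $D\cdot C_z$ is an integer multiple of $(\alpha+1)/\alpha$, and therefore zero. Now \eqref{eq:count} gives $\gamma(\theta)D=0$, so $D=0$.
\end{proof}

\begin{lemma}\label{lem:cr}
A vertex at distance $i\le d-1$ from a line $L$ has exactly $\psi_i=1+\alpha[i]$ vertices of $L$ at distance $i$.
\end{lemma}

\begin{proof}
This is known for $i\le1$, so let $i\ge2$ and use induction. Take $x\in L$ and the $\theta$-eigenvector $v=L^\circ-(\alpha/\ell')\one$. Note that $\alpha b_i=(\ell-\alpha[i])(\ell'-\alpha[i])$.

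There is a vertex $z\in\G_i(x)$ such that $C_z$ meets $L$. Then $B_z$ misses $L$, and by induction
\[
(v\cdot C_z,\;v\cdot B_z)=\frac{\ell'-\alpha[i]}{\ell'}\,\bigl(\psi_{i-1},\;\alpha[i]-\ell\bigr).
\]
By thinness, $\psi_{i-1}\,v\cdot B_z=(\alpha[i]-\ell)\,v\cdot C_z$ holds for all $z\in\G_i(x)$. When $C_z$ misses $L$, this reads $|B_z\cap L|=\ell-\alpha[i]$, as required.
\end{proof}

\section{Dependencies among lines}\label{sec:par}

Each vertex $x$ lies in $r=kt/\ell=t\ell'/\alpha$ lines. The matrix $NN^\top$ has the same nonzero eigenvalues as $Q$. Hence
\[
Z=(\Theta+b)I+\frac{\alpha}{t}J-NN^\top
\]
is $\Theta+b$ times the orthogonal projection onto $Z_x:=\ker N^\top$. Let $\zeta_L=\zeta_L^x\in Z_x$ be the $L$-column of $Z/\sqrt{\Theta+b}$. These vectors span $Z_x$, and
\begin{equation}\label{eq:zeta}
\|\zeta_L\|^2=b-\alpha+\frac{\alpha}{t},\qquad
\zeta_L\cdot\zeta_{L'}=\frac{\alpha}{t}+1-|L\cap L'|\quad(L\ne L').
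\end{equation}
Moreover, $\sum_L(\zeta_L\cdot\zeta)\zeta_L=(\Theta+b)\zeta$ for $\zeta\in Z_x$. Also, $\sum_L\xi(L)\zeta_L=0$ for every $\xi$ in the column space of $N$, in particular for $\xi=\one$.

\begin{lemma}\label{lem:dich}
Let $e=\dim Z_x$. Either $\alpha=b$ and $e=t-1$, or $\alpha=bt/(t-1)$ and $e=0$.
\end{lemma}

\begin{proof}
The trace of $Z$ gives $\alpha e(\Theta+b)=\ell'(bt-\alpha(t-1))$. In particular, $\alpha\le bt/(t-1)\le2b$. Since $\ell'=(t-1)(\Theta+b)+t(\alpha-b)$, the integer $\Theta+b$ divides
\[
t(\alpha-b)(bt-\alpha(t-1)).
\]
This number has absolute value at most $b^2(b+1)^2<\Theta$, so it is zero.
\end{proof}

Next we compare the spaces $Z_x$ at adjacent vertices. Let $L\ne L'$ be lines at distance at most $1$. If they meet, put $m(L,L')=|L\cap L'|-1$. If they are disjoint, let $u$ be the number of vertices of $L$ with a neighbour in $L'$. By Lemma~\ref{lem:perfect}, $u$ is symmetric in $L$ and $L'$. If $u=\ell+1$, put $m(L,L')=-1$. Otherwise $\psi_1\le u\le\psi_2$ by Lemma~\ref{lem:cr}, and we put $m(L,L')=(u-\alpha-1)/b$. In all cases,
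\[
m(L,L')=m(L',L),\qquad -1\le m(L,L')\le\alpha .
\]

\begin{lemma}\label{lem:transport}
Let $L'$ be a line at distance $1$ from $x$. Then there is a vector $\zeta^*\in Z_x$ such that $\zeta_L\cdot\zeta^*=\alpha/t-m(L,L')$ for all lines $L$ through $x$. It satisfies
\[
\|\zeta^*\|^2=b-\alpha+\frac{\alpha}{t}-\rho,\qquad\text{where }\rho=b-1-\alpha\pi .
\]
\end{lemma}

\begin{proof}
Let $W=\G(x)\cap L'$. Define $g$ on $\G(x)$ by $g(y)=b+1$, $1$ or $0$, according as $\partial(y,L')=0$, $1$ or $2$. We sum over the $\Theta$ vertices $z\in L'\setminus W$. Checking the three kinds of entries by Lemma~\ref{lem:cr}, we find
\begin{align*}
\sum_zg_z&=(\Theta+b)g-b\,GW+\alpha b\one,\\
\sum_zC_z&=(\alpha+1)g+(\Theta-\alpha b)W-GW .
\end{align*}
The first equation and \eqref{eq:thin} show that $g$ lies in the column space of $G$. Adding up its entries and using \eqref{eq:par} gives $\one\cdot g=(b+t)\ell$. Applying $P$ to both equations and using $Pg_z=bPC_z$ gives $Pg=bPW$. So $Pg$ is an integer vector, and
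\begin{equation}\label{eq:Qg}
N^\top Ng=Qg=(\Theta+b)(g-Pg)+\alpha(b+t)\one .
\end{equation}

Let $\B$ be the set of lines through $x$ all of whose vertices are within distance $1$ of $L'$. Write $m$ for the vector $L\mapsto m(L,L')$. By the definition of $m$,
\begin{equation}\label{eq:Ng}
Ng=(\Theta+b)\B+\alpha\one+b\,m .
\end{equation}
Substituting this into \eqref{eq:Qg} yields
\[
b\,(N^\top m-\alpha\one)=(\Theta+b)(g-Pg-N^\top\B).
\]
The entries on the left are at most $bt(\alpha+1)<\Theta$ in absolute value. Those on the right are integer multiples of $\Theta+b$. So both sides vanish.

The left side shows that $(\alpha/t)\one-m\in Z_x$, so $\zeta^*$ exists. The right side shows that $|\B|=b+t$. Multiplying the $L$-entry of \eqref{eq:Ng} by $\zeta_L$ and summing gives $b\zeta^*=\sum_{L\in\B}\zeta_L$. Each vertex of $W$ lies in $t$ lines of $\B$, so
\[
b\|\zeta^*\|^2=\sum_{L\in\B}\Bigl(\frac{\alpha}{t}+1-|L\cap L'|\Bigr)=(b+t)\Bigl(\frac{\alpha}{t}+1\Bigr)-t(\alpha+1).
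\]
As $b\pi=b+1-t$, this is the stated value.
\end{proof}

\begin{proposition}\label{prop:par}
Either $\G$ is a Grassmann graph $J_b(2d,d)$, or $e=0$ and
\[
b=q^2,\qquad \alpha=q^2+q,\qquad t=q+1
\]
for some integer $q\ge2$.
\end{proposition}

\begin{proof}
We first show that $\rho=0$. Let $x\sim w$. For a line $L'$ through $w$, define $\tau_x(L')\in Z_x$ to be $\zeta^x_{L'}$ if $x\in L'$, and the vector $\zeta^*$ of Lemma~\ref{lem:transport} otherwise. Define $\tau_w(L)\in Z_w$ in the same way for lines $L$ through $x$. By \eqref{eq:zeta} and the symmetry of $m$,
\[
\zeta^x_L\cdot\tau_x(L')=\tau_w(L)\cdot\zeta^w_{L'}\qquad(L\ni x,\ L'\ni w).
\]
The vectors $\zeta_L^x$ span $Z_x$, so $\tau_x(L')$ depends linearly on $\zeta^w_{L'}$. Hence $\|\tau_x(L')\|^2$ is a quadratic form in $\zeta^w_{L'}$.

By Lemma~\ref{lem:transport}, this form equals a constant if $x\in L'$, and that constant minus $\rho$ if $x\notin L'$. Suppose that $\rho\ne0$. Then every column of the matrix $N$ at the vertex $w$ is a constant plus a quadratic form in the vectors $\zeta^w_{L'}$. This matrix has rank $r-e$, so
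\[
r-e\le1+\binom{e+1}{2}.
\]
But $r>H$ and $e\le b$, which contradicts \eqref{eq:H}.

Thus $\rho=0$, i.e., $\alpha(b+1-t)=b(b-1)$. If $\alpha=bt/(t-1)$, this gives $b=(t-1)^2$, which is the second alternative.

If $\alpha=b$, it gives $t=2$. Then $\ell=\ell'=b[d]$ and $e=1$. By \eqref{eq:zeta}, the $2[d]$ lines through $x$ fall into two classes according to the sign of $\zeta_L$, and the classes have equal size as $\sum_L\zeta_L=0$. Two lines share no vertex of $\G(x)$ if they are in the same class, and $b$ vertices otherwise. Since $a_1=2\ell-b-1$, the graph $\G(x)$ is the $b$-clique extension of the $[d]\times[d]$-grid. Now apply Lemma~\ref{lem:grass}.
\end{proof}

\section{Halved graphs}\label{sec:halved}

Write $[h]_q=(q^h-1)/(q-1)$. In the second case of Proposition~\ref{prop:par}, equation \eqref{eq:par} gives $\ell'=q(\ell+1)$. So $r=\ell+1=[n]_q$, where $n=2d+1$ if $\ell=\alpha[d]$, and $n=2d$ if $\ell=\beta$. In the latter case the lines are Delsarte cliques, so no vertex is at distance $d$ from a line~\cite[Proposition~4.4.6]{BCN}. In both cases, therefore, Lemma~\ref{lem:cr} holds for all distances that occur, with $\psi_i=[2i+1]_q$.

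\begin{proposition}\label{prop:halved}
In the second case of Proposition~\ref{prop:par}, the incidence graph $\I$ of vertices and lines is distance-regular with classical parameters $(n,q,0,1)$, and $\G$ is one of its halved graphs.
\end{proposition}

\begin{proof}
The graph $\I$ is bipartite and $r$-regular, and $\G$ is a halved graph of it. It suffices to show that two elements of $\I$ at distance $h\le n$ are joined by exactly $[1]_q\cdots[h]_q$ geodesics. If one of them is a vertex of $\G$, this follows from $tc_i=[2i-1]_q[2i]_q$ and $\psi_i=[2i+1]_q$.

Let $L,L'$ be lines at distance $h=2i+2\le n$ in $\I$. Let $U\subseteq L$ and $U'\subseteq L'$ consist of the vertices at distance $i$ in $\G$ from the other line. By Lemma~\ref{lem:cr}, they have the same size $u$. We must show that $u=[h]_q$, and we note that $[h]_q=t[i+1]$. For $i=0$ this holds by \eqref{eq:zeta}, since $e=0$.

Let $i\ge1$. A vertex $y$ at distance $j$ from $L$ satisfies
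\[
\sum_{z\in L}b^{-\partial(y,z)}=b^{-j-1}(r-t)+\frac{\alpha}{b}.
\]
Using this, the Gram matrix of $U-U'$ and $L-L'$ with respect to $F$ is found to be a positive multiple of
\[
\begin{pmatrix}b[i]\,u(u-t)&b[i]\,u(r-t)\\ b[i]\,u(r-t)&(r-t)(r[i+1]-u)\end{pmatrix}.
\]
Its determinant is $b[i]\,u(r-t)(r-u)(u-t[i+1])$, and it must be nonnegative. As $t[i+1]\le r$, we obtain $u\ge[h]_q$.

Now use induction on $h$. By reversal, equally many geodesics of a given odd length start at vertices as at lines. Each geodesic of length $h-1$ extends in $r-[h-1]_q$ ways, so the two numbers also agree for length $h$. A geodesic of length $h$ extends in $r-[h]_q$ ways if it starts at a vertex, and in $r-u\le r-[h]_q$ ways if it starts at a line. The two numbers agree again for length $h+1$. Hence $u=[h]_q$ for all pairs $L,L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). Assume (a). If $\alpha>0$, then (c) follows from Theorem~\ref{thm:all} and Propositions~\ref{prop:par} and~\ref{prop:halved}.

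Let $\alpha=0$. Then $a_i=c_ia_1$ for all $i$, so $\G$ is bipartite if $a_1=0$. If $a_1>0$, recall that the local graphs are disjoint unions of cliques. So $\G$ is a regular near polygon with thick lines and classical parameters $(d,b,0,\beta)$. Such a graph is a Hamming graph or a dual polar graph~\cite[Theorem~9.4.4]{BCN}, and $b\ge2$ excludes the former.

Finally, assume (c). Dual polar graphs and Grassmann graphs are thin~\cite{Ter}, and so are all bipartite $Q$-polynomial distance-regular graphs~\cite{Caughman}. Restricting a thin module of a bipartite graph to the half containing the base vertex gives a module of the halved graph that meets each subconstituent in dimension at most one. These restrictions span the standard module of the halved graph, which is therefore thin as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

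\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{Caughman} J.~S. Caughman, The Terwilliger algebras of bipartite $P$- and $Q$-polynomial schemes, \emph{Discrete Math.} 196 (1999), 65--95.

\bibitem{DKT} E.~R. van Dam, J.~H. Koolen and H.~Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), DS22.

\bibitem{GK15} A.~L. Gavrilyuk and J.~H. Koolen, The Terwilliger polynomial of a $Q$-polynomial distance-regular graph and its application to pseudo-partition graphs, \emph{Linear Algebra Appl.} 466 (2015), 117--140.

\bibitem{GKGr} A.~L. Gavrilyuk and J.~H. Koolen, On a characterization of the Grassmann graphs, arXiv:1806.02652.

\bibitem{GV} A.~L. Gavrilyuk and J.~Vidali, On local spectra of classical distance-regular graphs with $b=2$, arXiv:2611.02986.

\bibitem{LTK} X.~Liang, Y.-Y. Tan and J.~H. Koolen, Thin distance-regular graphs with classical parameters $(D,q,q,\frac{q^t-1}{q-1}-1)$ with $t>D$ are the Grassmann graphs, \emph{Electron. J. Combin.} 28 (2021).

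\bibitem{LK} C.~Lv and J.~H. Koolen, On the characterization of geometric distance-regular graphs, arXiv:2601.10330.

\bibitem{Metsch} K.~Metsch, A characterization of Grassmann graphs, \emph{European J. Combin.} 16 (1995), 639--644.

\bibitem{QXGK} Z.~Qiao, Z.-J. Xia, H.-J. Ge and J.~H. Koolen, Three new families of distance-regular graphs with unbounded diameter, arXiv:2612.05259.

\bibitem{TKCP} Y.-Y. Tan, J.~H. Koolen, M.-Y. Cao and J.~Park, Thin $Q$-polynomial distance-regular graphs have bounded $c_2$, \emph{Graphs Combin.} 38 (2022).

\bibitem{Ter} P.~Terwilliger, The subconstituent algebra of an association scheme I--III, \emph{J. Algebraic Combin.} 1 (1992), 363--388; 2 (1993), 73--103 and 177--210.

\bibitem{Suzuki} P.~Terwilliger, \emph{Lecture Note on Terwilliger Algebra}, edited by H.~Suzuki, 1993.

\end{thebibliography}

\end{document}
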